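\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{PROBLEM}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\dl}{\delta^{\operatorname{Lip}}}
\newcommand{\dhom}{\delta^{h}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Homological fillings and curvature bounds]{Homological isoperimetric inequalities and upper curvature bounds}
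\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lytchak--Wenger and Stadler--Wenger characterized CAT($\ka$) spaces by a sharp isoperimetric inequality for discs. We show that the sharp inequality is needed only for homological fillings, which may have any genus and real coefficients. For discs it suffices to know the Euclidean inequality on small scales, up to an arbitrary error of order four. The proof rests on a formula which recovers the optimal upper curvature bound of a space from the homological filling area of short curves. For Finsler manifolds, polyhedral complexes and spaces with a conical bicombing no assumption on discs is required. Whether this holds for all length spaces remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $M^2_\ka$ be the model surface of curvature $\ka$ and $D_\ka$ its diameter. For $r<2D_\ka$ let $\delta_\ka(r)$ be the area of the convex round disc of perimeter $r$ in $M^2_\ka$. The \emph{Lipschitz Dehn function} $\dl_X(r)$ of a metric space $X$ is the Hausdorff area needed to fill closed curves of length at most $r$ by Lipschitz discs. Stadler and Wenger \cite{SW} proved that the bound $\dl_X\le\delta_\ka$ characterizes CAT($\ka$) spaces among complete length spaces.

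In geometric measure theory one fills curves by currents rather than by discs. Let $\Fill^h_X(\ga)$ be the infimal mass of a normal $2$-current in $X$, in the sense of Ambrosio--Kirchheim \cite{AK}, whose boundary is the closed Lipschitz curve $\ga$. The \emph{homological Dehn function} is
\[\dhom_X(r)=\sup\{\Fill^h_X(\ga)\mid \ell(\ga)\le r\}.\]
Oriented surfaces of any genus are admissible here, and so are real linear combinations of surfaces. Already in $\R^3$ such fillings can be much smaller than all discs. We prove that they still determine the curvature bound.

\begin{introthm}\label{thm_main}
Let $X$ be a complete length space, $\ka\in\R$ and $r_0\in(0,2D_\ka]$. Assume that
\begin{equation}\label{eq_hom}
\dhom_X(r)\le\delta_\ka(r)\quad\text{for all }r\in(0,r_0),
\end{equation}
and that
\begin{equation}\label{eq_disc}
\dl_X(r)\le \frac{r^2}{4\pi}+O(r^4)\quad\text{as }r\to0.
\end{equation}
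Then the closed balls of radius at most $\frac{r_0}{4}$ in $X$ are convex and CAT($\ka$). If $r_0=2D_\ka$, then $X$ is CAT($\ka$).
\end{introthm}

The constant in \eqref{eq_disc} is arbitrary, so this condition carries no information about $\ka$ or $r_0$. The hypothesis $\dl_X\le\delta_\ka$ of \cite[Theorem~A]{SW} implies both \eqref{eq_hom} and \eqref{eq_disc}, see Section~\ref{sec_currents}. Thus Theorem~\ref{thm_main} contains that theorem, which is also an ingredient of the proof.

The relation between isoperimetry and upper curvature bounds goes back to Beckenbach--Rad\'o \cite{BR} and Reshetnyak \cite{Res61}, who treated surfaces. Lytchak and Wenger \cite{LW18} settled the case of proper spaces, and \cite{SW} removed properness. Ikonen and Wenger \cite{IW} then proved that Dehn functions are stable under ultralimits and obtained a shorter proof. The proofs in \cite{LW18,SW,IW} compare pieces of a minimal disc with other discs, so they do not apply when the competitors have handles. For homological fillings, Wenger \cite{Wen08} showed that an isoperimetric constant strictly below $\frac1{4\pi}$ forces Gromov hyperbolicity. In the opposite direction, the sharp homological inequalities are now known to hold in CAT(0) spaces in all dimensions \cite{OAI,Lyt}.

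\subsection{The filling area of short curves}
Our lower bounds for filling areas mostly come from a quantity which depends only on the distances between the points of the curve. Put
\[A(\ga)=\sup\Big\{\int_\ga f\,dg\ \Big|\ f,g:X\to\R\ \text{ $1$-Lipschitz}\Big\}\]
and $\alpha_X(r)=\sup\{A(\ga)\mid\ell(\ga)\le r\}$. The number $A(\ga)$ bounds from below the mass of every filling of $\ga$ in every complete space containing $X$. In particular $\alpha_X\le\dhom_X$.

The core of the paper is an analogue of the Bertrand--Puiseux formula.

\begin{introthm}\label{thm_formula}
Let $X$ be a CAT($K$) space for some $K\in\R$, and let $\ka_X\in[-\infty,K]$ be the infimum of all $\ka$ such that $X$ is locally CAT($\ka$). If $\delta$ is any of the functions $\alpha_X$, $\dhom_X$, $\dl_X$, then the following limit exists and
\[\lim_{r\to0}\frac{\delta(r)-\frac{r^2}{4\pi}}{r^4}=\frac{\ka_X}{64\pi^3}.\]
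\end{introthm}

No compactness, finite dimensionality or extendability of geodesics is assumed.

\subsection{Generalizations}
We say that $X$ has \emph{curvature locally bounded above} if every point has a CAT($K$) neighborhood, where $K$ may depend on the point. By \cite{SW}, this follows from \eqref{eq_disc}. In the next result the sharp bound is required only for $\alpha_X$, and only along one sequence of scales. On the remaining scales the isoperimetric constant of a hemisphere is enough.

\begin{introthm}\label{thm_general}
Let $X$ be a complete length space with curvature locally bounded above, let $\ka\in\R$ and $r_0\in(0,2D_\ka]$. Assume:
\begin{enumerate}
\item $\displaystyle\liminf_{r\to0}\frac{\alpha_X(r)-\delta_\ka(r)}{r^4}\le0$;
\item $\dhom_X(r)\le\frac{r^2}{2\pi}$ on $(0,r_0)$, or $\alpha_X(r)\le\frac{r^2}{9}$ on $(0,r_0)$.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm_main} hold.
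\end{introthm}

For $\ka\le0$ this gives a criterion in which no fillings appear.

\begin{introcor}\label{cor_green}
Let $\ka\le 0$. A complete length space $X$ with curvature locally bounded above is CAT($\ka$) if and only if
\[\int_\ga f\,dg\le\delta_\ka(\ell(\ga))\]
for all closed Lipschitz curves $\ga$ and all $1$-Lipschitz functions $f,g$.
\end{introcor}

For several classes of spaces no a priori assumption on curvature or on discs is needed.

\begin{introthm}\label{thm_classes}
Let $X$ be one of the following:
\begin{enumerate}
\item a complete connected smooth reversible Finsler manifold;
\item a connected polyhedral complex with cells of a fixed constant curvature and finitely many shapes;
\item a complete metric space with a conical geodesic bicombing.
\end{enumerate}
Then conditions (1) and (2) of Theorem~\ref{thm_general} imply the conclusions of Theorem~\ref{thm_main}. In particular, $X$ is CAT($\ka$) if and only if $\dhom_X\le\delta_\ka$ on $(0,2D_\ka)$.
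\end{introthm}

The third class includes all complete Busemann spaces and all injective metric spaces.

\subsection{Strategy}
Suppose that $K$ is the optimal curvature bound of a small ball. By \cite{SW}, the ball contains short curves whose filling area by discs almost attains the bound $\delta_K$. We show that such a curve spans a nearly equilateral triangle for which the CAT($K$) angle comparison is almost an equality. Repeated midpoint subdivision carries this property to all smaller scales. Each of the resulting triangles spans an almost isometric copy of its model, and the error is small even when compared with the effect of curvature. A round circle in this copy has large area with respect to a single pair of Lipschitz functions, and such a bound is insensitive to the topology of the filling.

If the global conclusion fails, we find an almost isometrically embedded circle and estimate its filling area in polar coordinates. Subadditivity of the angle excess is a classical tool of Alexandrov. Estimating filling areas by Lipschitz functions is Gromov's use of Besicovitch's argument \cite{Gro}. The role of isometric circles in globalization is due to Gromov and Bowditch, see \cite{Bow} and \cite[Chapter~II.4]{BH}.

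\subsection{Further questions}
We fall short of a purely homological characterization among all length spaces.

\begin{quest}
Does Theorem~\ref{thm_main} hold without assumption \eqref{eq_disc}?
\end{quest}

By Theorem~\ref{thm_general}, a counterexample must contain a point near which there is no upper curvature bound at all. We cannot exclude such points, since our argument needs an optimal bound to start from.

\subsection{Organization}
Sections~\ref{sec_pre} and~\ref{sec_fill} collect the background on curvature bounds and filling areas. In Section~\ref{sec_tri} we produce curves of large area from a triangle with almost extremal angles, and in Section~\ref{sec_short} we find such triangles. Section~\ref{sec_global} contains the globalization. The theorems above are deduced in Section~\ref{sec_main}.

\section{Basics on metric spaces}\label{sec_pre}

\subsection{Notation}
Curves are Lipschitz, and $\ell(\ga)$ denotes length. The area of a set $\Om\subset M^2_\ka$ is written $|\Om|$. The identity $r^2=4\pi\delta_\ka(r)-\ka\delta_\ka(r)^2$ gives
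\begin{equation}\label{eq_model}
\delta_\ka(r)=\frac{r^2}{4\pi}+\frac{\ka r^4}{64\pi^3}+O(r^6)
\qquad\text{and}\qquad \delta_\ka(r)\le\frac{r^2}{2\pi}.
\end{equation}

\subsection{CAT($\ka$)}
Our reference is \cite{BH}, except that CAT($\ka$) spaces are assumed to be complete. We call a subset \emph{convex} if any two of its points at distance less than $D_\ka$ are joined by a geodesic inside the subset. Angles are Alexandrov's upper angles. They satisfy the triangle inequality, and the two halves of a geodesic enclose the angle $\pi$.

A space which is CAT($\ka'$) for all $\ka'>\ka$ is CAT($\ka$) \cite[II.1.12]{BH}. We also need Alexandrov's patchwork \cite[II.4.9]{BH} in the following form.

\begin{lem}\label{lem_patch}
Let $Y$ be a complete, locally CAT($\ka$) space of diameter less than $D_\ka$. If any two points of $Y$ are joined by a unique geodesic, depending continuously on the end points, then $Y$ is CAT($\ka$).
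\end{lem}

\begin{thm}[{\cite[Theorem~A]{SW}}]\label{thm_SW}
If a complete length space $X$ satisfies $\dl_X\le\delta_\ka$ on $(0,r_0)$ for some $r_0\in(0,2D_\ka]$, then its closed balls of radius at most $\frac{r_0}4$ are convex and CAT($\ka$).
\end{thm}

\subsection{Majorizations}
A closed curve $\ga$ in $X$ of length less than $2D_\ka$ is \emph{$\ka$-majorizable} if there are a compact convex set $\Om\subset M^2_\ka$, possibly degenerate, and a $1$-Lipschitz map $\Om\to X$ which takes $\partial\Om$ to $\ga$ and preserves arclength along $\partial\Om$. By Reshetnyak's theorem \cite{Res68}, every such curve in a CAT($\ka$) space is $\ka$-majorizable.

An arc of $\partial\Om$ which is mapped to a geodesic is a segment. Hence a $\ka$-majorizable triangle is majorized by its solid comparison triangle, and it satisfies the CAT($\ka$) comparison.

\begin{lem}\label{lem_maj}
Let $X$ be a complete length space.
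\begin{enumerate}
\item Let $\ga$ be a closed curve with $\ell(\ga)<2D_\ka$. If a geodesic between two of its points splits $\ga$ into two $\ka$-majorizable closed curves, then $\ga$ is $\ka$-majorizable.
\item Let $c\le2D_\ka$ and suppose that all closed curves through $x$ of length less than $c$ are $\ka$-majorizable. Then $x$ is joined by a unique geodesic to every $y$ with $d(x,y)<\frac c2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Glue the two majorizing sets along the segments corresponding to the geodesic. The result is CAT($\ka$) by Reshetnyak's gluing theorem and has a $1$-Lipschitz map to $X$. The two remaining boundary arcs form a closed curve which is mapped to $\ga$. Compose with a majorization of this curve.

(2) Take two constant speed paths from $x$ to $y$ of length at most $d(x,y)+\eps$, and majorize the closed curve which they form. The two corresponding arcs of $\partial\Om$ have length at most $d(x,y)+\eps$, and their common end points are at distance at least $d(x,y)$. As $\eps\to0$, the arcs become uniformly close to each other, and hence so do the paths. Thus every minimizing sequence of constant speed paths converges.
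\end{proof}

\section{Filling areas}\label{sec_fill}

\subsection{Discs}
Let $\Fill_X(\ga)$ be the infimal Hausdorff area of a Lipschitz disc in $X$ with boundary $\ga$. It is invariant under reparametrization, and it is subadditive when $\ga$ is cut along a chord. If $\Om\subset M^2_\ka$ majorizes $\ga$, then
\begin{equation}\label{eq_majfill}
\Fill_X(\ga)\le|\Om|\le\delta_\ka(\ell(\ga)),
\end{equation}
see \cite[Section~3]{LW18}.

\subsection{Currents}\label{sec_currents}
If $X$ has curvature locally bounded above, then the metric derivative of a Lipschitz map from a surface to $X$ is almost everywhere a Euclidean seminorm \cite[Section~11]{LW17}. The mass of the current induced by an oriented Lipschitz surface is then at most its Hausdorff area \cite[Section~9]{AK}. So in such spaces
\begin{equation}\label{eq_order}
\dhom_X\le\dl_X.
\end{equation}
In view of \eqref{eq_model} and Theorem~\ref{thm_SW}, the hypothesis of that theorem therefore implies \eqref{eq_hom} and \eqref{eq_disc}.

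For a Lipschitz function $f$ put $\lip f(x)=\lim_{\rho\to0}\Lip(f|_{B_\rho(x)})$.

\begin{lem}\label{lem_calib}
If $f,g$ are bounded Lipschitz functions on a complete space $X$ with $\lip f\cdot\lip g\le1$ everywhere, then $\int_\ga f\,dg\le\Fill^h_X(\ga)$.
\end{lem}

\begin{proof}
If the normal current $T$ bounds $\ga$, then $\int_\ga f\,dg=T(1,f,g)$. The mass measure $\|T\|$ is concentrated on a $\sigma$-compact set. Partition this set into countably many Borel sets $E_i$ such that $\Lip(f|_{E_i})\Lip(g|_{E_i})\le1+\eps$. By locality \cite[Theorem~3.5]{AK}, the number $T(\chi_{E_i},f,g)$ does not change if we replace $f$ and $g$ by McShane extensions of their restrictions to $E_i$. Hence it is at most $(1+\eps)\|T\|(E_i)$. Sum over $i$ and let $\eps\to0$.
\end{proof}

After truncating the functions, this gives $A(\ga)\le\Fill^h_X(\ga)$. By McShane's extension theorem, $A(\ga)$ does not depend on the ambient space.

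\subsection{Pairs of functions}
Unlike filling areas in $X$, the quantity $A$ is stable under additive errors in the distances.

\begin{lem}\label{lem_transfer}
Let $\ga:S^1\to X$ and $\bar\ga:S^1\to Y$ be closed curves with
$d(\ga(s),\ga(t))\ge d(\bar\ga(s),\bar\ga(t))-\eps$ for all $s,t$. Then
\[A(\ga)\ge A(\bar\ga)-\eps\,(\ell(\ga)+\ell(\bar\ga)).\]
\end{lem}

\begin{proof}
Given a $1$-Lipschitz function $\bar f$ on $Y$, put
\[f(x)=\min_t\big(\bar f(\bar\ga(t))+d(x,\ga(t))\big).\]
Then $f$ is $1$-Lipschitz and $\bar f\circ\bar\ga-\eps\le f\circ\ga\le\bar f\circ\bar\ga$. Define $g$ from $\bar g$ in the same way. Integration by parts gives
\[\int_\ga f\,dg-\int_{\bar\ga}\bar f\,d\bar g
=\int(f\circ\ga-\bar f\circ\bar\ga)\,d(g\circ\ga)-\int(g\circ\ga-\bar g\circ\bar\ga)\,d(\bar f\circ\bar\ga),\]
and the claim follows.
\end{proof}

One pair of functions suffices to compute the area of a small round disc up to order six.

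\begin{lem}\label{lem_round}
A round circle $\bar\ga\subset M^2_K$ of small length $\rho$ satisfies $A(\bar\ga)\ge\delta_K(\rho)-C\rho^6$, where $C$ depends only on $K$.
\end{lem}

\begin{proof}
Let $f,g$ be the signed distances to two perpendicular geodesics through the center. Their gradients are unit vectors and their Hessians vanish at the center. Hence $\langle\nabla f,\nabla g\rangle=O(\rho^2)$ on the disc. With suitable signs, $df\wedge dg$ equals $\sqrt{1-\langle\nabla f,\nabla g\rangle^2}=1-O(\rho^4)$ times the area form. Apply Stokes' theorem.
\end{proof}

\section{Triangles with small defect}\label{sec_tri}

In this section and the next, $Y$ is a geodesic CAT($K$) space. The constants $C$, and those implicit in $O(\cdot)$, depend only on $K$. All triangles are smaller than a constant depending on $K$.

For a triangle $T\subset Y$ let $\tilde T\subset M^2_K$ be its solid comparison triangle. If $\omega_i$ are the angles of $T$ and $\tilde\omega_i\ge\omega_i$ those of $\tilde T$, we define the \emph{excess} and the \emph{defect} by
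\[\exc(T)=\sum\omega_i-\pi,\qquad \df(T)=\sum(\tilde\omega_i-\omega_i).\]
By the Gauss--Bonnet formula,
\begin{equation}\label{eq_GB}
\df(T)=K|\tilde T|-\exc(T).
\end{equation}

\begin{lem}\label{lem_almost}
Let $T$ have sides of length at most $2r$, and let $\varphi:\tilde T\to Y$ majorize $T$. Then for all $x,y\in\tilde T$,
\[d(x,y)-4r\df(T)\le d(\varphi(x),\varphi(y))\le d(x,y).\]
\end{lem}

\begin{proof}
First let $x,y$ lie on the two sides at the $i$-th vertex. By angle comparison, $d(\varphi(x),\varphi(y))$ is at least the distance which results from closing the model hinge from the angle $\tilde\omega_i$ to the angle $\omega_i$. This rotation moves $y$ by at most $4r(\tilde\omega_i-\omega_i)$, which proves the claim on $\partial\tilde T$.

In general, extend the segment $xy$ to a segment $ab$ with end points on $\partial\tilde T$. Then
\[d(a,b)-4r\df(T)\le d(\varphi(a),\varphi(b))\le d(a,x)+d(\varphi(x),\varphi(y))+d(y,b).\qedhere\]
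\end{proof}

The three \emph{midlines} of $T$, that is, the geodesics between the midpoints of its sides, give rise to a middle triangle $T^0$ and three corner triangles $T^1,T^2,T^3$. The three angles at each midpoint add up to at least $\pi$. Therefore
\begin{equation}\label{eq_subadd}
\exc(T)\le\sum_{j=0}^3\exc(T^j).
\end{equation}

\begin{lem}\label{lem_subdiv}
Let $T$ have side lengths in $[0.99r,1.01r]$ and $\df(T)\le\eta r^2$, where $\eta\le\frac12$. Put $r_n=2^{-n}r$. For every $n\ge0$ there is a triangle $T_n$ with side lengths in $[0.9r_n,1.1r_n]$ and
\[\df(T_n)\le(\eta+Cr^2)\,r_n^2.\]
\end{lem}

\begin{proof}
Let $T_0=T$, and let $T_{n+1}$ be a triangle of largest excess in the midpoint subdivision of $T_n$. By \eqref{eq_subadd}, $\exc(T_n)\ge4^{-n}\exc(T)$.

Assume inductively that for all $j<n$ the triangle $T_j$ has side lengths in $[0.9r_j,1.1r_j]$ and $\df(T_j)\le r_j^2$. A midline of $\tilde T_j$ has $\frac12(1+O(r_j^2))$ times the length of the opposite side. By Lemma~\ref{lem_almost}, the same holds in $T_j$. So the sides of $T_{j+1}$ arise from those of $T_j$, suitably ordered, through multiplication by factors $\frac12(1+O(r_j^2))$.

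Since $\sum r_j^2\le2r^2$, the sides of $T_n$ are those of $T$ multiplied by factors $2^{-n}(1+O(r^2))$, with a constant independent of $n$. For small $r$ they lie in $[0.9r_n,1.1r_n]$. It also follows that $|\tilde T_n|=4^{-n}(|\tilde T|+O(r^4))$. Now \eqref{eq_GB} gives
\[\df(T_n)\le4^{-n}\big(K|\tilde T|-\exc(T)+Cr^4\big)\le(\eta+Cr^2)\,r_n^2.\]
For small $r$ this is at most $r_n^2$, which completes the induction.
\end{proof}

\begin{prop}\label{prop_circles}
If $Y$ contains a triangle as in Lemma~\ref{lem_subdiv}, then
\[\alpha_Y(\rho)\ge\delta_K(\rho)-C(\eta+r^2)\rho^4\qquad\text{for all }\rho\in(0,r].\]
\end{prop}

\begin{proof}
Choose $n$ with $\frac{r_n}2<\rho\le r_n$. The inradius of $\tilde T_n$ exceeds $\frac{r_n}{5}$, so $\tilde T_n$ contains a round circle $\bar\ga$ of length $\rho$. Let $\varphi$ majorize $T_n$ and put $\ga=\varphi\circ\bar\ga$. Then $\ell(\ga)\le\rho$. By Lemmas~\ref{lem_almost} and~\ref{lem_subdiv}, the hypothesis of Lemma~\ref{lem_transfer} holds with $\eps=C(\eta+r^2)\rho^3$. Together with Lemma~\ref{lem_round} this gives the claim.
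\end{proof}

\section{Filling area of short curves}\label{sec_short}

We now find the triangles to which Proposition~\ref{prop_circles} applies. We use that the area and the angles of a triangle in $M^2_k$ depend smoothly on $k$ and on the side lengths near a nondegenerate Euclidean triangle. After rescaling, this gives uniform estimates for small, nearly equilateral triangles in $M^2_K$.

\begin{prop}\label{prop_triangle}
Suppose that $Y$ is not locally CAT($K'$) for any $K'<K$. Then for every $\eta>0$ there are arbitrarily small $r>0$ and triangles in $Y$ with side lengths in $[0.99r,1.01r]$ and defect at most $C\eta r^2$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm_SW} and \eqref{eq_model}, there is a sequence of closed curves $\ga$ in $Y$ with lengths $\ell\to0$ and
\begin{equation}\label{eq_bad}
\Fill_Y(\ga)>\delta_{K-\eta}(\ell)\ge\delta_K(\ell)-\eta\ell^4.
\end{equation}
We suppress the index; $o(1)$ refers to this sequence. Divide $\ga$ into three arcs of length $\frac\ell3$, and let $T$ be the triangle spanned by the division points. We show that its middle triangle $T^0$ has the required properties for $r=\frac{\sqrt3}{4\pi}\ell$.

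\emph{Step 1: $T$ is nearly equilateral.} Each arc of $\ga$ forms a closed curve with a side of $T$. Let $\Om_1,\Om_2,\Om_3\subset M^2_K$ majorize these curves. Attach each $\Om_i$ to the outside of the corresponding side of $\tilde T$; overlaps are allowed. The free boundary arcs of the $\Om_i$ form a closed curve $\bar\ga$ of length $\ell$ in $M^2_K$ with signed area
\[a=|\tilde T|+\sum|\Om_i|.\]
By Stokes' theorem, $a$ is at most the area of any small disc filling $\bar\ga$. So \eqref{eq_majfill} gives
\begin{equation}\label{eq_a}
\Fill_Y(\ga)\le a\le\delta_K(\ell).
\end{equation}
Rescale by $\frac1\ell$ and parametrize $\bar\ga$ by arclength. By \eqref{eq_bad} and \eqref{eq_a}, every sublimit is a closed $1$-Lipschitz curve in $\R^2$, defined on a circle of length $1$, with signed area $\frac1{4\pi}$. It is therefore a round circle of unit speed. Hence all sides of $T$ have length $(2+o(1))r$.

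\emph{Step 2: the midlines are almost extremal.} Let $m_i$ and $\tilde m_i$ be the lengths of the midlines of $T$ and $\tilde T$. Then $m_i\le\tilde m_i=(1+o(1))r$. Keeping the sides of $T$ fixed, we regard the total area
\[\Phi(m_1,m_2,m_3)=\sum_{j=0}^3|\tilde T^j|\]
of the four comparison triangles as a function of the $m_i$. Note that $\Phi(\tilde m)=|\tilde T|$. Cutting $\ga$ along the sides and the midlines of $T$ gives
\[\Fill_Y(\ga)\le\sum|\Om_i|+\Phi(m)=a-\big(\Phi(\tilde m)-\Phi(m)\big).\]
With \eqref{eq_bad} and \eqref{eq_a} we obtain
\begin{equation}\label{eq_Phi}
\Phi(\tilde m)-\Phi(m)\le\eta\ell^4.
\end{equation}

Pass to a subsequence such that $m_i/r\to\mu_i\le1$. After rescaling by $\frac1r$, the four comparison triangles converge to Euclidean triangles with sides $(\mu_1,\mu_2,\mu_3)$ and $(1,1,\mu_i)$. Each of these has area at most $\frac{\sqrt3}4$, and by \eqref{eq_Phi} their total area is at least $\sqrt3$. Hence $\mu_i=1$ for all $i$.

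At a Euclidean equilateral triangle of side $r$, the derivative of the area with respect to one side is $\frac{r}{2\sqrt3}$. Every midline belongs to two triangles. So for small $\ell$ all partial derivatives of $\Phi$ are at least $\frac r2$ on the segment from $m$ to $\tilde m$. Thus \eqref{eq_Phi} yields
\begin{equation}\label{eq_mid}
0\le\tilde m_i-m_i\le C\eta r^3.
\end{equation}

\emph{Step 3: the defect of $T^0$.} At a vertex of $T^0$, let $\omega$ be the angle of $T^0$, and let $\omega',\omega''$ be the angles of the two adjacent corner triangles. Let $\tilde\omega,\tilde\omega',\tilde\omega''$ be the corresponding comparison angles. By \eqref{eq_mid}, these differ by at most $C\eta r^2$ from the three angles at the same vertex in the midpoint subdivision of $\tilde T$, and those add up to $\pi$. Since
\[\omega\ge\pi-\omega'-\omega''\ge\pi-\tilde\omega'-\tilde\omega'',\]
we get $\tilde\omega-\omega\le C\eta r^2$. Summing over the three vertices finishes the proof.
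\end{proof}

\begin{cor}\label{cor_local}
If $X$ has curvature locally bounded above and
\[\liminf_{r\to0}\frac{\alpha_X(r)-\delta_\ka(r)}{r^4}\le0,\]
then $X$ is locally CAT($\ka$).
\end{cor}

\begin{proof}
Every point is the center of a closed ball $Y$ which is CAT($K_0$) for some $K_0$ and has radius less than $\frac12D_{K_0}$. Suppose that $Y$ is not CAT($\ka$). Then there is a least $K\in(\ka,K_0]$ such that $Y$ is CAT($K$). By Lemma~\ref{lem_patch}, $Y$ is not locally CAT($K'$) for any $K'<K$.

Apply Propositions~\ref{prop_triangle} and~\ref{prop_circles}, and let $\eta$ and $r$ tend to zero. Since $\alpha_X\ge\alpha_Y$, we obtain
\[\liminf_{\rho\to0}\frac{\alpha_X(\rho)-\delta_K(\rho)}{\rho^4}\ge0.\]
By \eqref{eq_model} and $K>\ka$, this contradicts the assumption.
\end{proof}

\section{Globalization}\label{sec_global}

For arbitrary spaces, lower bounds for fillings of isometric circles are the subject of Gromov's filling area conjecture; see \cite{Gro}, and \cite{CLZ,Zus} for recent estimates. In our situation the local curvature bound provides polar coordinates, and this is what allows the whole range $r_0\le2D_\ka$.

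\begin{prop}\label{prop_global}
Let $X$ be a complete, locally CAT($\ka$) length space and $r_0\in(0,2D_\ka]$. If condition (2) of Theorem~\ref{thm_general} holds, then every closed curve of length less than $r_0$ is $\ka$-majorizable.
\end{prop}

\begin{proof}
Call a closed curve of length less than $r_0$ \emph{bad} if it is not $\ka$-majorizable. Assume that there is a bad curve, of length $\ell_1$. Fix a small $\eps>0$.

\emph{Step 1: an almost isometric circle.} There is a bad curve $\ga$ of length $\ell\le\ell_1$ such that no bad curve of length less than $c:=(1-\eps)\ell$ meets $\bar B_\ell(\ga(0))$. Otherwise we would find a sequence of bad curves with geometrically decreasing lengths and Cauchy base points. They would converge to a point of $X$, which is impossible since this point has a CAT($\ka$) neighborhood.

Let $\sigma\subset\bar B_\ell(\ga(0))$ be any bad curve of length $\ell'\le\ell$. If $x,y\in\sigma$ are at distance $s\le\frac{\ell'}2$ along $\sigma$, then
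\begin{equation}\label{eq_chord}
d(x,y)\ge s-\eps\ell.
\end{equation}
Indeed, otherwise $d(x,y)<\frac c2$, so Lemma~\ref{lem_maj}(2) provides a geodesic from $x$ to $y$. It splits $\sigma$ into two closed curves of length at most $\ell'-s+d(x,y)<c$. Both are $\ka$-majorizable, contradicting Lemma~\ref{lem_maj}(1).

In particular, \eqref{eq_chord} holds for $\ga$. On the intrinsic circle of length $\ell$, the distance functions from two points at distance $\frac\ell4$ trace out a square of area $\frac{\ell^2}8$. Lemma~\ref{lem_transfer} thus gives $A(\ga)\ge(\frac18-2\eps)\ell^2$. For small $\eps$ this contradicts the second alternative in condition (2). From now on we assume the first alternative.

\emph{Step 2: normalization.} Replace an arc of $\ga$ of length $\frac\ell4$ by the geodesic between its end points. By Lemma~\ref{lem_maj}(1), the new curve $\sigma$ is bad. It lies in $\bar B_\ell(\ga(0))$, so its length $\ell'$ belongs to $[c,\ell]$ and it satisfies \eqref{eq_chord}. Parametrize $\sigma$ by arclength on $[-\frac{\ell'}2,\frac{\ell'}2]$ such that the new geodesic is $\sigma|_{[-\lambda,\lambda]}$. By \eqref{eq_chord} for $\ga$, we have $\lambda\ge\frac\ell{10}$. Put $q=\sigma(0)$.

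Let $\mu=\max\{\frac12,\frac{\ell_1}{2D_\ka}\}<1$; this number does not depend on $\eps$. Rescale $X$ so that $\ell=2\pi\mu$. The rescaled value of $\ka$ is at most $1$. Hence all triangles with vertex $q$ and perimeter less than $c$ satisfy the CAT(1) comparison. The inequality
\begin{equation}\label{eq_upper}
\Fill^h_X(\sigma)\le\frac{\ell^2}{2\pi}=2\pi\mu^2
\end{equation}
is unaffected by the rescaling.

\emph{Step 3: polar coordinates.} Put $t(x)=d(q,x)$. For $0<t(x)<\frac c2$ let $\theta(x)$ be the angle at $q$ between the geodesics to $x$ and to $\sigma(\lambda)$. For nearby points $x,y$ the difference $|\theta(x)-\theta(y)|$ is at most the spherical comparison angle at $q$ of the triangle $qxy$. The spherical law of cosines therefore gives
\[\lip\theta\le\frac1{\sin t}.\]

Fix a small $\eta>0$, let $I=[2\eta,\pi\mu-2\eta]$, and assume $\eps\ell<\eta$. Choose a Lipschitz function $\chi$ which equals $1$ near $I$ and has support in $(\eta,\pi\mu-\eta)$. Define
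\[f=(\pi-\theta)\cdot\chi(t),\qquad g=\int_{I\cap[0,t]}\sin\tau\,d\tau,\]
with $f=0$ where $\chi(t)=0$. Both functions are bounded and Lipschitz, since $X$ is a length space. If $t(x)\notin I$, then $\lip g(x)=0$. If $t(x)\in I$, then $\lip g(x)\le\sin t(x)$ and $\lip f(x)\le1/\sin t(x)$. So Lemma~\ref{lem_calib} applies.

Let $s>0$ and $t(\sigma(s))\in I$. If $s\le\lambda$, then $\theta(\sigma(s))=0$. If $s>\lambda$, consider the triangle with vertices $q,\sigma(\lambda),\sigma(s)$. By \eqref{eq_chord} we have $s<\pi\mu-\eta$, so its perimeter is at most $2s<c$. Moreover,
\[d(\sigma(\lambda),\sigma(s))\le s-\lambda\le t(\sigma(s))-\lambda+\eps\ell.\]
The lengths $\lambda$ and $t(\sigma(s))$ stay in a compact subset of $(0,\pi)$. Hence the comparison angle at $q$, and with it $\theta(\sigma(s))$, tends to zero uniformly as $\eps\to0$.

For $s<0$ the same argument applies to the angle with $\sigma(-\lambda)$. Since the geodesics from $q$ to $\sigma(\pm\lambda)$ enclose the angle $\pi$, in this case $\theta(\sigma(s))$ tends to $\pi$ uniformly.

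Thus, wherever $t\circ\sigma\in I$, the function $f\circ\sigma$ equals $\pi-o(1)$ for $s>0$ and $o(1)$ for $s<0$. The function $g\circ\sigma$ is $1$-Lipschitz and vanishes at $0$. By \eqref{eq_chord}, its value at $\frac{\ell'}2$ is $\int_I\sin\tau\,d\tau$. Consequently,
\[\Fill^h_X(\sigma)\ge\int_\sigma f\,dg=\pi\int_I\sin\tau\,d\tau-o(1).\]
Compare this with \eqref{eq_upper}, and let first $\eps$ and then $\eta$ tend to zero. We obtain $2\pi\sin^2\frac{\pi\mu}2\le2\pi\mu^2$, which is false for $0<\mu<1$.
\end{proof}

\section{Main applications}\label{sec_main}

\subsection{Spaces with an a priori bound}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
By Corollary~\ref{cor_local}, $X$ is locally CAT($\ka$). By Proposition~\ref{prop_global} and Lemma~\ref{lem_maj}, points at distance less than $\frac{r_0}2$ are joined by unique geodesics, and triangles of perimeter less than $r_0$ satisfy the CAT($\ka$) comparison. If $r_0=2D_\ka$, this says that $X$ is CAT($\ka$).

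In general, let $B$ be a closed ball of radius $R<\frac{r_0}4$. Two points of $B$ span with the center a triangle of perimeter less than $r_0$, so $B$ is convex. Comparison also shows that the geodesics of $B$ depend continuously on their end points. By Lemma~\ref{lem_patch}, $B$ is CAT($\ka$). The closed ball of radius $\frac{r_0}4$ is the completion of the union of the smaller concentric balls. Hence it is CAT($\ka$) as well \cite[II.3.11]{BH}, and in particular convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{eq_disc} and \eqref{eq_model}, we have $\dl_X\le\delta_K$ near $0$ for some $K$. So $X$ is locally CAT($K$) by Theorem~\ref{thm_SW}. Since $\alpha_X\le\dhom_X\le\delta_\ka\le\frac{r^2}{2\pi}$ on $(0,r_0)$, Theorem~\ref{thm_general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_formula}]
We have $\alpha_X\le\dhom_X\le\dl_X$ by \eqref{eq_order}. If $X$ is locally CAT($\ka$) with $\ka\le K$, then by Lemma~\ref{lem_patch} all closed balls of radius less than $\frac12D_K$ are CAT($\ka$). Hence $\dl_X\le\delta_\ka$ near $0$. On the other hand, if $\ka<\ka_X$, then Corollary~\ref{cor_local} shows that $\alpha_X>\delta_\ka$ near $0$. The formula follows from \eqref{eq_model}.
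\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_green}]
The inequality is necessary by \eqref{eq_majfill} and \eqref{eq_order}. It is sufficient by Theorem~\ref{thm_general}, because $\delta_\ka(r)\le\frac{r^2}{4\pi}\le\frac{r^2}9$.
\end{proof}

\subsection{Spaces without an a priori bound}
We begin with a blow-up argument in the spirit of \cite{Wen08} and \cite[Section~5]{LW18}.

\begin{lem}\label{lem_blowup}
Let $X$ be a length space with $\liminf_{r\to0}\alpha_X(r)/r^2\le\frac1{4\pi}$. Let $\bar\ga$ be a closed curve with image $\Gamma$ in some metric space. Suppose that there are maps $u_t:\Gamma\to X$, for all small $t>0$, such that
\[\lim_{t\to0}\tfrac1t\,d(u_t(x),u_t(y))=d(x,y)\quad\text{for all }x,y\in\Gamma.\]
Then $A(\bar\ga)\le\frac1{4\pi}\ell(\bar\ga)^2$.
\end{lem}

\begin{proof}
Choose $N$ points on $\bar\ga$, equally spaced by arclength, and join their images under $u_t$ by almost shortest paths. The resulting curve $\ga_t$ has length at most $t(\ell(\bar\ga)+o(1))$. Lemma~\ref{lem_transfer} gives $A(\ga_t)\ge t^2(A(\bar\ga)-\frac CN-o(1))$ as $t\to0$, where $C$ depends only on $\ell(\bar\ga)$. This holds for all small $t$, and $N$ is arbitrary.
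\end{proof}

Every non-Euclidean normed plane contains a closed curve which violates the conclusion of the lemma. Indeed, the boundary of its isoperimetrix encloses Holmes--Thompson area $\frac1{4\pi}\ell^2$. The mass$^*$ area of the isoperimetrix is the supremum of $\int f\,dg$ over linear forms $f,g$ of norm at most one, and it is strictly larger. See \cite{APT} and \cite[Section~1.5]{LW18}.

\begin{proof}[Proof of Theorem~\ref{thm_classes}]
Condition (1) of Theorem~\ref{thm_general} allows us to apply Lemma~\ref{lem_blowup}. We show in each case that $X$ has curvature locally bounded above. The first assertion then follows from Theorem~\ref{thm_general}, and the second from \eqref{eq_model}, \eqref{eq_majfill} and \eqref{eq_order}.

\emph{Finsler manifolds.} By the lemma, all tangent norms are Euclidean. So $X$ is a smooth Riemannian manifold.

\emph{Polyhedral complexes.} By the link criterion \cite[II.5.2]{BH}, it suffices to show that the links of all cells are CAT(1). Otherwise choose a cell $F$ of maximal dimension whose link is not CAT(1). This link satisfies the link condition. Hence it contains an isometrically embedded circle of length $2\pi R$ with $R<1$ \cite[II.5.4]{BH}. The tangent cone at an interior point of $F$ then contains a curve $\bar\ga:\R/2\pi R\mathbb Z\to\Gamma$ of length $2\pi R$ with
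\[d(\bar\ga(s),\bar\ga(s'))=2\sin\frac{|s-s'|}2\qquad\text{for }|s-s'|\le\pi R,\]
and Lemma~\ref{lem_blowup} applies to this curve.

For $s\ne s'$ these distances are strictly larger than the chords of the round circle of radius $R$. So $f=R\cos\frac sR$ and $g=R\sin\frac sR$ are $1$-Lipschitz on $\Gamma$, and $\int f\,dg=\pi R^2$. Let $\psi\ge0$ be a nonzero smooth function supported in $[-R,R]$. On this interval $|f'|<1$. By compactness, the difference quotients of $f$ with one point in this interval are bounded by a constant less than $1$. Hence $f+\eps\psi$ is $1$-Lipschitz for small $\eps>0$. Since $\int\psi\,dg>0$, we get $A(\bar\ga)>\pi R^2$, contradicting the lemma.

\emph{Conical bicombings.} We use only that, for fixed $p\in X$, there are constant speed geodesics $\sigma_x:[0,1]\to X$ from $p$ to $x$ with
\[d(\sigma_x(t),\sigma_y(t))\le t\,d(x,y).\]
We prove that $X$ is CAT(0), by reading the radial variation of \cite{Lyt} backwards.

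Let $c:[0,L]\to X$ be a unit speed geodesic and $r(s)=d(p,c(s))$. The map $u(t,s)=\sigma_{c(s)}(t)$ is Lipschitz. By Kirchheim's theorem \cite{Kir}, at almost every point $z$ there is a seminorm $\md u_z$ with
\[d(u(z+v),u(z+w))=\md u_z(v-w)+o(|v|+|w|).\]
By Lemma~\ref{lem_blowup} and the remark after it, $Q=(\md u_z)^2$ is a quadratic form, possibly degenerate.

The function $h=d(p,u)=t\,r(s)$ satisfies $dh^2\le Q$ almost everywhere, with equality on $\partial_t$. Hence $Q-dh^2$ is a multiple of $ds^2$. Since $Q(\partial_s)\le t^2$, we obtain
\[Q\le r^2\,dt^2+2t\,rr'\,dt\,ds+t^2\,ds^2.\]
Let $\phi\ge0$ be smooth with compact support in $(0,L)$, and let $\eps>0$ be small. By Fubini's theorem, for almost every $\lambda\in(0,1)$ the path $s\mapsto u(\lambda(1-\eps\phi(s)),s)$ has length at most
\[\lambda\Big(L-\eps\int_0^L(\phi+rr'\phi')\,ds+O(\eps^2)\Big).\]
As $\lambda\to1$, its end points tend to those of $c$, which are at distance $L$. Therefore $\int(\phi+rr'\phi')\,ds\le0$. This means $(r^2)''\ge2$ in the sense of distributions. As $p$ and $c$ were arbitrary, $X$ is CAT(0).
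\end{proof}

\end{document}
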